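# Deuring–Heilbronn repulsion from the three lines theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the explicit Deuring–Heilbronn theorem of Benli, Goel, Twiss and Zaman, with the same exponents and slightly better constants. The proof uses no sieve, mollifier, power sum or sum over zeros. It rests on one contour shift and on Hadamard's three lines theorem. All constants can be checked by hand.

## 1. Introduction

Write $s=\sigma+it$ and $\mathscr L_q(s)=\prod_{\chi \bmod q}L(s,\chi)$. Throughout, $A\ge1$ and $0<\theta\le\frac14$ are such that

$$|L(\tfrac12+it,\psi)|\le A\big(q_\psi(1+|t|)\big)^\theta\qquad(t\in\mathbb R)\tag{H}$$

for every primitive character $\psi$ modulo $q_\psi$. As in [2], this includes the character modulo 1. Our aim is a simple proof of the main theorem of [2].

**Theorem 1** (Benli–Goel–Twiss–Zaman [2, Theorem 1.3]). *Assume (H). Let $q>400{,}000$, $T\ge4$, $B\ge1$ and $0<\epsilon\le\frac12$. Suppose that $\mathscr L_q$ has a real zero $\beta_1$ with*

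$$1-\frac1{10\log q}<\beta_1<1-\frac{B}{q^\epsilon(\log q)^2}.$$

*If $\rho=\beta+i\gamma$ is another zero of $\mathscr L_q$, with $\beta>\frac12$ and $|\gamma|\le T$, then*

$$\beta<1-\frac{1}{\log M}\log\Big(\frac{\theta}{4(1-\beta_1)\log M}\Big),$$

*where*

$$M=3\cdot10^{16}A^8B^{-2}e^{8(\log q)^{3/4}}\big(\log(14A^2q^3)\big)^{24}(\log q)^4\,q^{8\theta+2\epsilon}\,T^{4\theta}.$$

### Earlier proofs

The phenomenon is due to Linnik [12], whose proof combined Brun's sieve with convexity theorems. Later proofs use one of three tools:

- power sums (Knapowski [10], Lagarias–Montgomery–Odlyzko [11], and in explicit form Thorner–Zaman [18]);
- Selberg's sieve (Motohashi [14], Jutila [8], Graham [4]);
- a weighted explicit formula, for zeros very close to 1 (Heath-Brown [7]).

Theorem 1 was obtained by refining Graham's argument.

There is now also an indirect route. In 2026 OpenAI [15] proved that real zeros satisfy $(1-\beta_1)\log q\ge c_0$ for an absolute $c_0>0$; see also Banks [1] and Kerr [9]. The value $c_0=1/32$ would make the conclusion of Theorem 1 automatic. Guo [6] obtains $1/100$, and $1/64$ in an appendix. Granville [5] obtains any $c_0<1$ for sufficiently large conductors, which gives Theorem 1 beyond an unspecified threshold. These proofs need an auxiliary polynomial construction, a nonvanishing lemma and Frobenius congruences, in addition to an analytic estimate relating $\beta_1$ to the primes.

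The much deeper zero-free half-plane $\sigma>7/8$ announced in [16] makes both Theorem 1 and Theorem 2 below trivial. We use none of these results. Our contribution is a short direct proof.

### What is new

We prove the following slightly stronger statement. Put

$$Y=Aq^\theta\prod_{p\mid q}(1+p^{-1/2}).$$

**Theorem 2.** *Assume (H). Let $\chi_1$ be a real nonprincipal character modulo $q$ with $L(\beta_1,\chi_1)=0$, where $\beta_1=1-\delta$ and $0<\delta<1$. Let $\chi$ be any character modulo $q$, and let $\rho=\beta+i\gamma\ne\beta_1$ be a zero of $L(s,\chi)$. If*

$$M\ge10^{16}\,Y^8(1+|\gamma|)^{4\theta}\,\delta^{-2},\tag{1}$$

*then*

$$\delta M^{1-\beta}\log M>\frac1{16}.$$

As §4 shows, Theorem 1 follows, even with $\theta/4$ replaced by $1/16$ and with the factor $(\log(14A^2q^3))^{24}$ deleted.

The proof of Theorem 2 uses only (H) and textbook facts. The following ingredients of [2] are no longer needed:

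- the Selberg weights, Graham's lemma on them, and the estimate for the sieve polynomial on the critical line;
- three of the four contour shifts;
- Bordignon's bounds for $1-\beta_1$ and $L(1,\chi_1)/(1-\beta_1)$;
- the Thorner–Zaman convexity bound;
- the application of a zero-free region to $\rho$;
- all numerical integration and numerical evaluation of Euler products.

### The idea

Let $f$ be the usual product of four $L$-functions, shifted so that $f(\beta)=0$, with its poles cancelled against $\beta_1$. Because of $\beta_1$, few large primes have $\chi_1(p)=1$. So on a line $\sigma=c$ just to the right of 1, the function $-f'/f$ is close to a Dirichlet polynomial $P$. In other words, the *entire* function $f'+Pf$ is small compared with $f$ on that line.

The three lines theorem carries this comparison into the critical strip. We apply it after dividing by the reflection of $f$ in the line $\sigma=c$. The unknown size of $f$ then cancels, so no logarithm is lost and no sieve is needed. Finally, $\operatorname{Re}P\ge0$ on the real axis, so $|f|$ cannot grow from $0$ at $\beta$ to $|f(c)|$ at $c$ unless $\beta$ is far from $c$.

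The four-fold product and its positivity are classical; see [7, 11]. The convolution inequality in Step 3 is a standard device; compare [17, Proposition 3.5]. Division by a reflected function is borrowed from the proofs of Bernstein-type inequalities for polynomials and entire functions; see [3]. I have not seen it applied to zero repulsion before.

## 2. The three lines theorem with a reflection

**Lemma.** *Let $c>1$ and $N>0$. Let $g,h$ be entire, with $|g|$ bounded away from zero for $c\le\sigma\le c+\frac12$, and $h(s)=O(|s|^2)$ for $c-\frac12\le\sigma\le c$. Suppose that*

$$|h(s)|\le|g(s)|\quad(\sigma=c),\qquad |h(s)|\le\sqrt N\,|s/c|^2\,|g(s+1)|\quad(\sigma=c-\tfrac12).$$

*Then $|h(\sigma)|\le N^{c-\sigma}|g(2c-\sigma)|$ for $c-\frac12\le\sigma\le c$.*

*Proof.* The function $(c/s)^2h(s)\big/\,\overline{g(2c-\bar s)}$ is holomorphic and bounded on the strip $c-\frac12\le\sigma\le c$. Its modulus is at most $1$ on the right edge, where $2c-\bar s=s$. It is at most $\sqrt N$ on the left edge, where $2c-\bar s=s+1$. By the three lines theorem its modulus is at most $N^{c-\sigma}$ throughout. Take $s=\sigma$ and use $c/\sigma\ge1$. ∎

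## 3. Proof of Theorem 2

Suppose, for a contradiction, that $\delta M^{1-\beta}\log M\le\frac1{16}$. Put

$$\eta=\frac2{\log M},\qquad c=1+\eta,\qquad Z=Y^3(1+|\gamma|)^{2\theta}.$$

Condition (1) says that $\sqrt M\ge10^8YZ/\delta$. Hence $1\le M^{1-\beta}<1/\delta<e^{-2}\sqrt M=M^{1/2-\eta}$, and we have

$$\eta<0.06,\qquad \delta\le\eta/32,\qquad c-\tfrac12<\beta\le1.$$

### Step 1. Two entire functions

Let

$$F(s)=\zeta(s)L(s,\chi_1),\qquad D(s)=F(s)\,L(s+i\gamma,\chi)\,L(s+i\gamma,\chi\chi_1).$$

For $\sigma>1$,

$$F(s)=\sum_n\frac{a(n)}{n^s},\qquad-\frac{F'}F(s)=\sum_n\frac{b(n)}{n^s},\qquad-\frac{D'}D(s)=\sum_n\frac{b^*(n)}{n^s},$$

where $a=1*\chi_1\ge0$, $b(n)=\Lambda(n)(1+\chi_1(n))\ge0$ and $b^*(n)=b(n)(1+\chi(n)n^{-i\gamma})$. Thus

$$\operatorname{Re}b^*(n)\ge0,\qquad|b^*(n)|\le2b(n).\tag{2}$$

We cancel the poles with $r(s)=(s-1)/(s-\beta_1)$. Set

$$f_0(s)=r(s)F(s),\qquad f(s)=r(s)\,r(s+i\gamma)^j\,D(s),$$

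where $j=1$ if $\chi$ is principal or equal to $\chi_1$, and $j=0$ otherwise. Both functions are entire, since $L(\beta_1,\chi_1)=0$. Also $f(\beta)=0$, since $\rho\ne1,\beta_1$.

From $1/r(s)=1+\delta/(s-1)$ we get $|r(s)|<1.01$ for $\sigma=\frac12$, and

$$\frac{32}{33}\le|r(s)|\le1,\qquad\Big|\frac{r'}r(s)\Big|=\frac{\delta}{|s-1||s-\beta_1|}\le\frac\delta{\eta^2}\qquad(\sigma\ge c).\tag{3}$$

Let $\sigma=\frac12$. By (H), every character $\xi$ modulo $q$ satisfies $|L(s,\xi)|\le Y(1+|t|)^\theta$. The formula $\zeta(s)=\frac s{s-1}-s\int_1^\infty\{x\}x^{-s-1}dx$ gives $|\zeta(s)|\le1+2|s|\le4|s|$. Moreover $1+|t+\gamma|\le(1+|t|)(1+|\gamma|)$ and $1+|t|\le\sqrt5\,|s|$. So $|F(s)|\le9Y|s|^2$ and $|D(s)|\le9Z|s|^2$ on this line. The Phragmén–Lindelöf principle, applied to $f_0(s)/s^2$ and $f(s)/s^2$, now gives

$$|f_0(s)|\le10Y|s|^2,\qquad|f(s)|\le10Z|s|^2\qquad(\sigma\ge\tfrac12).\tag{4}$$

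For $\sigma>1$, every Dirichlet $L$-function has modulus at least $1/\zeta(\sigma)$. So by (3), $f_0$ and $f$ are bounded away from zero for $\sigma\ge c$. Since $1/\zeta(\frac32)>0.38$, we have in particular

$$|f_0(s+1)|\ge\frac{c^2}{10},\qquad|f(s+1)|\ge\frac{c^2}{100}\qquad(\sigma=c-\tfrac12).\tag{5}$$

### Step 2. The residue of $F$ is small

Let $\kappa=L(1,\chi_1)>0$. By (4), (5) and $M^{1/8}\ge100Y$, the Lemma applies with $g=h=f_0$ and $N=M^{1/4}$. At $\sigma=1$ it gives

$$\frac\kappa\delta=f_0(1)\le M^{\eta/4}f_0(2c-1)\le\sqrt e\,F(c).\tag{6}$$

The last inequality uses (3) and the fact that $F$ decreases on $(1,\infty)$.

### Step 3. The weights $b(n)$ are sparse

We claim that, with $R=(10^4Y/\kappa)^2$,

$$\sum_{n\le R}\frac{b(n)}{n^{c-1/2}}\le\frac{10^4Y}{\eta^2},\qquad\sum_{n>R}\frac{b(n)}{n^c}\le\frac{3\delta}{\eta^2}.\tag{7}$$

By the residue theorem,

$$\frac1{2\pi i}\int_{(2)}\frac{y^{-s}\,ds}{s(1-s/10)^3}=\begin{cases}1,&0<y\le1,\\ y^{-10}(1+10\log y+50\log^2y),&y>1.\end{cases}$$

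This is always positive. Take $y=n/x$, multiply by $a(n)$ and sum. Then move the contour to $\sigma=\frac12$, as (4) permits. On that line $|F(s)|\le9Y|s|^2$ and $|s|\le|10-s|$. So for all $x>0$,

$$\begin{aligned}\sum_{n\le x}a(n)&\le\Big(\frac{10}9\Big)^3\kappa x+\frac{9000\,Y\sqrt x}{2\pi}\int_{-\infty}^\infty\frac{dt}{9.5^2+t^2}\\&\le1.4\,\kappa x+10^3Y\sqrt x\ \le\ 1.5\max\big(\kappa x,\ 10^4Y\sqrt x\big).\end{aligned}$$

The maximum is the first term when $x\ge R$, and the second when $x\le R$.

Next, if $u_n\ge0$, $\alpha>0$ and $\sum_{n\le x}u_n\le Cx^\alpha$ for all $x\ge1$, then

$$\sum_n\frac{u_n\log n}{n^{\alpha+\eta}}\le(\alpha+\eta)\int_1^\infty\Big(\sum_{n\le x}u_n\Big)\frac{\log x}{x^{\alpha+\eta+1}}\,dx\le\frac{(\alpha+\eta)C}{\eta^2}.$$

Apply this to $a(n)\mathbf 1_{n\le R}$ with $\alpha=\frac12$, and to $a(n)\mathbf 1_{n>R}$ with $\alpha=1$. We obtain

$$\sum_{n\le R}\frac{a(n)\log n}{n^{c-1/2}}\le\frac{10^4Y}{\eta^2},\qquad\sum_{n>R}\frac{a(n)\log n}{n^c}\le\frac{1.6\,\kappa}{\eta^2}.$$

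Finally, $-F'=(-F'/F)F$ gives $a(n)\log n=\sum_{dm=n}b(d)a(m)$, a sum of nonnegative terms. So $b(n)\le a(n)\log n$, which proves the first half of (7). The same identity and (6) give

$$F(c)\sum_{d>R}\frac{b(d)}{d^c}\le\sum_{n>R}\frac{a(n)\log n}{n^c}\le\frac{1.6\sqrt e\,\delta}{\eta^2}F(c).$$

Since $1.6\sqrt e<3$, this proves the second half.

### Step 4. Integrating from the zero

Put

$$P(s)=\sum_{n\le R}\frac{b^*(n)}{n^s},\qquad h=f'+Pf,\qquad\tau=\frac{8\delta}{\eta^2}=2\delta(\log M)^2.$$

On the line $\sigma=c$, by (2), (3) and (7),

$$\Big|\frac{h(s)}{f(s)}\Big|=\Big|\frac{r'}r(s)+j\,\frac{r'}r(s+i\gamma)-\sum_{n>R}\frac{b^*(n)}{n^s}\Big|\le\frac{2\delta}{\eta^2}+\frac{6\delta}{\eta^2}=\tau.$$

Now let $\sigma\ge c-\frac12=\frac12+\eta$. By (4) and Cauchy's estimate on a circle of radius $\eta$, we have $|f'(s)|\le40Z|s|^2/\eta$. By (2) and (7), we have $|P(s)|\le2\cdot10^4Y/\eta^2$. Hence, by (4) and (1),

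$$|h(s)|\le\frac{10^6YZ}{\eta^2}|s|^2\le\tau\sqrt M\,\frac{|s|^2}{100}.$$

In view of (5), the Lemma applies with $g=\tau f$ and $N=M$. For $\beta\le\sigma\le c$ it gives

$$|h(\sigma)|\le\tau M^{c-\sigma}|f(2c-\sigma)|\le\Big(\frac{33}{32}\Big)^2\tau M^{c-\sigma}|f(c)|.\tag{8}$$

The second inequality follows from (3), because $|D|$ is nonincreasing on $(1,\infty)$ by (2).

Solving $f'+Pf=h$ with the initial condition $f(\beta)=0$, we get

$$f(c)=\int_\beta^ch(\sigma)\exp\Big(-\int_\sigma^cP(u)\,du\Big)\,d\sigma.$$

By (2), the exponential has modulus at most 1. Insert (8) and divide by $|f(c)|\ne0$:

$$1\le\Big(\frac{33}{32}\Big)^2\tau\,\frac{M^{c-\beta}}{\log M}=2e^2\Big(\frac{33}{32}\Big)^2\,\delta M^{1-\beta}\log M.$$

Since $2e^2(33/32)^2<15.8$, this contradicts $\delta M^{1-\beta}\log M\le\frac1{16}$. ∎

## 4. Deduction of Theorem 1

Theorem 1 does not name the character to which $\beta_1$ belongs. To identify it we quote, as [2] does, McCurley's form of the classical zero-free region [13]: *for $q\ge3$, the function $\mathscr L_q$ has at most one zero with $\sigma>1-1/(10\log\max\{q,q|t|,10\})$, and such a zero is real, simple, and belongs to a real nonprincipal character.* So $\beta_1$ and $\rho$ are as in Theorem 2.

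It remains to check (1). Let $\omega$ be the number of primes dividing $q$. Then $\omega\le\log q$: this is clear if $\omega\le5$, and otherwise $q\ge\omega!>e^\omega$. Using Hölder's inequality, much as in [2],

$$\log\prod_{p\mid q}(1+p^{-1/2})\le\sum_{p\mid q}p^{-1/2}\le\omega^{3/4}\Big(\sum_pp^{-2}\Big)^{1/4}\le(\log q)^{3/4}.$$

The hypotheses of Theorem 1 therefore give

$$Y^8\le A^8q^{8\theta}e^{8(\log q)^{3/4}},\qquad(1+|\gamma|)^{4\theta}\le2T^{4\theta},\qquad\delta^{-2}<B^{-2}q^{2\epsilon}(\log q)^4.$$

So the number $M$ of Theorem 1 satisfies (1), even without its factor $(\log(14A^2q^3))^{24}$. By Theorem 2,

$$(1-\beta_1)M^{1-\beta}\log M>\frac1{16}\ge\frac\theta4.$$

Taking logarithms gives Theorem 1. ∎
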